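\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp limits on neutrino--antineutrino conversion in AGN environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allowing arbitrary mixing and an arbitrary violation of the equivalence principle (VEP), we find the largest average conversion of AGN neutrinos that a zero-mean random magnetic field can produce. For three Majorana flavours in a delta-correlated field of optical depth $\tau$, the converted fraction is at most $1-(1+e^{-\tau})^2/4$. The ceiling is thus $3/4$ and not the familiar $1/2$, while the $\nu_e\to\bar\nu_\tau$ probability at the Earth is at most about $1/3$. The bounds are attained. We also obtain the ceiling for domains of any size and any number of flavours, and the long-distance limit in the presence of a regular field.
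\end{abstract}
\maketitle

\section{Introduction}

Active Galactic Nuclei (AGN) are expected to accelerate protons close to their central black holes. The protons make pions on the surrounding gas and radiation, and the pion decay chain gives electron and muon neutrinos of very high energy, with almost no tau neutrinos. IceCube has found evidence for such emission from NGC 1068~\cite{ngc}. The flavour content of the flux, and its division between neutrinos and antineutrinos, carry information on what happened on the way out of the source.

Besides mass mixing, two effects can act there. If gravity couples differently to different neutrinos, this violation of the equivalence principle (VEP) adds a position-dependent mixing term~\cite{vep}. Its consequences for high energy neutrinos are studied in Refs.~\cite{mina,fior}. If Majorana neutrinos have transition magnetic moments, a transverse magnetic field turns them into antineutrinos of another flavour~\cite{sv}. The two effects are combined, for a regular AGN field, in Refs.~\cite{roy}.

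Precession in a noisy field is treated in Refs.~\cite{noise,sahu}. Sahu and Bannur~\cite{sb} applied it to AGN neutrinos with VEP, keeping only the states $\nu_e$ and $\bar\nu_\tau$. They obtained a conversion probability of $0.5$ for their parameters and concluded that at most half of the $\nu_e$ can be converted. Domokos and Kovesi-Domokos~\cite{dom} found helicity equipartition for a single field, and conjectured a similar outcome when all flavours are included. For two states, Miranda {\it et al.}~\cite{mir} gave the exact average over domains of finite size. Solar neutrinos in a random field have been studied numerically with two flavours~\cite{byk}, and with three flavours and one moment~\cite{guz}. Recent work on cosmic neutrinos follows Dirac neutrinos through particular field models~\cite{kopp,pop}. We know of no sharp limit on the conversion that holds for three mixed flavours and for every profile of the potentials.

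Here we derive such limits. The value $1/2$ survives as a bound on each single channel, but for $N$ Majorana flavours the total conversion is bounded by $1-2^{1-N}$, provided that no single domain converts more than half on average. For $N=3$ and a delta-correlated field we find the optimal bound at every optical depth, both in the source and at the Earth. We also determine when equipartition holds in a homogeneous medium. Our method follows the eigenvalues of the density matrix, an idea used in the control of open quantum systems~\cite{malv}. The repeated halving that appears below has a classical analogue in the levelling of water between tanks~\cite{water}.

\section{Neutrino Propagation}

For $N$ flavours the amplitudes of neutrinos and antineutrinos obey
\be
i\frac{d}{dr}\begin{pmatrix}\nu\\ \bar\nu\end{pmatrix}
=H\begin{pmatrix}\nu\\ \bar\nu\end{pmatrix},\qquad
H=\begin{pmatrix}h(r)&\cB(r)\,\hat\mu\\ \cB^*(r)\,\hat\mu^\dagger&\bar h(r)\end{pmatrix},
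\label{evol}
\ee
where $\cB=B_x-iB_y$ is the transverse field and $h,\bar h$ are non-random Hermitian matrices. For Majorana neutrinos $\hat\mu^T=-\hat\mu$. We write $\mu=\|\hat\mu\|$ for the operator norm, so that $\mu^2=|\mu_{e\mu}|^2+|\mu_{e\tau}|^2+|\mu_{\mu\tau}|^2$ for $N=3$. Masses and VEP give
\be
h=\frac{1}{2E}\,U\,{\rm diag}(m_i^2)\,U^\dagger+\frac12E\,\phi(r)\,f,\qquad \bar h=h^*,
\label{hh}
\ee
where $\phi$ is the gravitational potential and $f$ is the Hermitian matrix of VEP couplings. Matter effects, which spoil $\bar h=h^*$, are negligible in the setting of Ref.~\cite{sb}. We shall never use the form of $h$, and we shall say when we use $\bar h=h^*$. A bound is called sharp if it is attained for some $\hat\mu$, some field and some profile $h(r)$ with $\bar h=h^*$.

Divide the path into domains whose fields are statistically independent. The domains may differ in length, in field strength and in $h$, and a stretch without field counts as a domain. If $S_k$ is the unitary evolution matrix of domain $k$, the averaged density matrix obeys exactly
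\be
R_k=\av{S_kR_{k-1}S_k^\dagger},\qquad
S_k=\begin{pmatrix}A&\tilde C\\ C&D\end{pmatrix}.
\label{rec}
\ee
This is an average of density matrices, so all probabilities lie in $[0,1]$ for all parameters. In particular, the positivity condition from which Ref.~\cite{sb} obtained its constraints on $\mu$ is not needed. Those authors also noted that the constraints were not physical.

Let us first suppose that there is no regular field, in the sense that in each domain the configurations $\cB$ and $-\cB$ are equally likely. Reversing $\cB$ reverses the signs of $C$ and $\tilde C$ only. A block-diagonal $R={\rm diag}(\rho,\bar\rho)$ therefore stays block diagonal, and one domain gives
\be
\bar\rho_{\rm new}=\av{C\rho C^\dagger+D\bar\rho D^\dagger}.
\label{step}
\ee
Unless otherwise stated, the initial state is any pure or mixed neutrino state, with $\bar\rho=0$. Let $x_1\ge\dots\ge x_N$ be the eigenvalues of $\bar\rho$, and put
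\be
X=\tr\bar\rho,\qquad q_j=1-x_1-\dots-x_j,\qquad q_0=1 .
\ee
Then $X=1-q_N$ is the total conversion probability, and the probability of finding any one antineutrino state is at most $x_1$. We measure the strength of the domains by
\be
p_k=\av{\|C\|^2},\qquad \epsilon=\min\Big(\tfrac12,\;1-\max_kp_k\Big).
\label{eps}
\ee
Inside a domain $i\,dC/dr=\bar hC+\cB^*\hat\mu^\dagger A$ with $\|A\|\le1$, and hence $\|C\|\le\mu\int|\cB|\,dr$. For isotropically oriented uniform domains of size $L_0$ this gives $p_k\le\frac23(\mu B_{\rm rms}L_0)^2$. So $\epsilon=1/2$ whenever $\mu B_{\rm rms}L_0\le\sqrt3/2$. Stronger domains are allowed and can only make $\epsilon$ smaller.

Our first bound holds for any $h$, $\bar h$ and $\hat\mu$, and for any shape of the field inside the domains. After any number of domains,
\be
x_1+\dots+x_j\le1-\epsilon^{\,j},\qquad j=1,\dots,N .
\label{ky}
\ee
To prove it, let $P$ project on the $j$ leading eigenvectors of $\bar\rho_{\rm new}$. For each realization of the field put $s=\|C^\dagger PC\|\le\|C\|^2$. Then
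$\tr(PC\rho C^\dagger)\le s\tr\rho\le s\,q_j$.
The matrix $F=D^\dagger PD$ satisfies $0\le F\le1$. Since $CC^\dagger+DD^\dagger=1$, it also satisfies $\tr F=j-\tr(C^\dagger PC)\le j-s$. Evaluating the trace in the eigenbasis of $\bar\rho$ gives
$\tr(F\bar\rho)\le x_1+\dots+x_{j-1}+(1-s)x_j$.
We insert both estimates in eq.~(\ref{step}) and use $x_j=q_{j-1}-q_j$, to obtain
\be
q_j^{\rm new}\ge(1-2\bar s)\,q_j+\bar s\,q_{j-1},\qquad 0\le\bar s=\av s\le p_k\le1-\epsilon .
\label{qrec}
\ee
Suppose that $q_j\ge\epsilon^j$ for all $j$ before the domain, as is true initially. If $\bar s\le1/2$, the right side is at least $(1-2\bar s)\epsilon^j+\bar s\epsilon^{j-1}\ge\epsilon^j$, because $\epsilon\le1/2$. If $\bar s>1/2$, we use $q_j\le q_{j-1}$, and it is at least $(1-\bar s)q_{j-1}\ge\epsilon^j$. Induction proves eq.~(\ref{ky}).

When all $p_k\le1/2$, the case $j=1$ of eq.~(\ref{qrec}) gives $1-2x_1^{\rm new}\ge(1-2p_k)(1-2x_1)$. Therefore
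\be
\cP(\nu_\alpha\to\bar\nu_\beta)\le x_1\le\frac12-\frac12\prod_k(1-2p_k).
\label{half}
\ee
The right side is the exact two-state result of Ref.~\cite{mir}. We now see that it bounds every channel of the $N$-flavour problem, whatever the mixing and the VEP profile. This is the sense in which the statement of Ref.~\cite{sb} is true in general.

For Majorana neutrinos the total conversion obeys a stronger bound than eq.~(\ref{ky}) with $j=N$. Assume that $\bar h=h^*$, and that $\cB$ and $h$ are constant within each domain that carries a field. We claim that
\be
X\le1-\epsilon^{\,N-1}.
\label{maj}
\ee
With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the relations $\bar h=h^T$ and $\hat\mu^T=-\hat\mu$ give
\be
JH^TJ^{-1}=H .
\label{kram}
\ee
The same identity then holds for $S=e^{-iHL_0}$, and in blocks it says that $C^T=-C$ and $\tilde C^T=-\tilde C$. This extends the known absence of $\nu_e\to\bar\nu_e$ in a uniform field without matter~\cite{aps}. The nonzero singular values of a complex antisymmetric matrix come in equal pairs~\cite{youla}. Moreover $C^\dagger C=1-A^\dagger A$ and $\tilde C\tilde C^\dagger=1-AA^\dagger$ have the same spectrum. Thus
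\be
C^\dagger C=\sum_l\sigma_l\Pi_l,\qquad \tilde C^\dagger\tilde C=\sum_l\sigma_l\bar\Pi_l,\qquad 0\le\sigma_l\le\|C\|^2,
\ee
where each of $\{\Pi_l\}$ and $\{\bar\Pi_l\}$ is a family of mutually orthogonal projectors of rank two. The trace of eq.~(\ref{step}), with $D^\dagger D=1-\tilde C^\dagger\tilde C$, is
\be
X_{\rm new}-X=\Big\langle\sum_l\sigma_l\big[\tr(\Pi_l\rho)-\tr(\bar\Pi_l\bar\rho)\big]\Big\rangle .
\label{dX}
\ee
Each $\tr(\bar\Pi_l\bar\rho)$ is at least $u=x_{N-1}+x_N=q_{N-2}-q_N\ge0$, while $\sum_l\tr(\Pi_l\rho)\le q_N$. Dropping the negative terms in the sum, we find $X_{\rm new}-X\le p_k\max(q_N-u,0)$. That is,
\be
q_N^{\rm new}\ge(1-2\bar s)\,q_N+\bar s\,q_{N-2},\qquad \bar s=0\ \text{ or }\ \bar s=p_k .
\ee
We know that $q_{N-2}\ge\epsilon^{N-2}$ and $q_{N-2}\ge q_N$. The two cases considered after eq.~(\ref{qrec}) then show that $q_N\ge\epsilon^{N-1}$ is preserved, which proves eq.~(\ref{maj}).

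The bound is sharp for every $N$ and $\epsilon$. Take an initial $\nu_e$ and let only $\mu_{e\tau}$ be nonzero. Use $N-1$ domains with $h=0$ and field $\pm B$, where $\sin^2(\mu BL_0)=1-\epsilon$. Separate them by field-free gaps in which $h$ permutes the non-electron flavours cyclically. Each domain moves a fraction $1-\epsilon$ of the remaining $\nu_e$ into an empty $\bar\nu_\tau$. The next gap stores it in a state that does not couple to the field. The other channel, $\nu_\tau\leftrightarrow\bar\nu_e$, stays empty. At the end $x_j=(1-\epsilon)\epsilon^{j-1}$ for $j\le N-1$. This gives equality in eq.~(\ref{maj}), and in eq.~(\ref{ky}) for $j\le N-1$. For $\epsilon=1/2$ the ceiling is therefore $1/2$ for two flavours and $3/4$ for three.

Ordinary atmospheric oscillations almost reproduce this construction. Consider two thin domains with $\mu BL_0=\pi/4$, separated by a gap with no VEP. Only $\nu_\mu$ and $\bar\nu_\mu$ decouple from the field, and eq.~(\ref{dX}) gives
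\be
X=\frac12+\frac14\big[\cP_{\rm gap}(\bar\nu_\tau\to\bar\nu_\mu)-\cP_{\rm gap}(\nu_e\to\nu_\mu)\big].
\ee
Take a gap of length $2\pi E/|\Delta m^2_{31}|$ and neglect $\Delta m^2_{21}$. The two probabilities are then $4|U_{\mu3}U_{\tau3}|^2$ and $4|U_{e3}U_{\mu3}|^2$. For $\sin^2\theta_{13}=0.022$ and $\sin^2\theta_{23}=0.5$ they are $0.957$ and $0.043$, so that $X\simeq0.73$. With $E=1$ PeV, $B=10^4$ G and $\mu=10^{-12}\mu_B$, the domains have length $1.4\times10^{16}\,{\rm eV}^{-1}$ and the gap has length $2.5\times10^{18}\,{\rm eV}^{-1}$. Both lie within the range $10^{14}$--$10^{20}\,{\rm eV}^{-1}$ considered in Ref.~\cite{sb}.

We now take $N=3$ and the delta-correlated field used in Ref.~\cite{sb}, for which the optimal bound can be found at every optical depth. Here $h(r)$ and $\bar h(r)$ may vary continuously and need not be related, so matter effects are allowed. Let $\cB$ be Gaussian with zero mean and
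\be
\mu^2\av{\cB(r)\cB^*(r')}=\gamma(r)\,\delta(r-r'),\qquad \tau(r)=\int_0^r\gamma\,dr' .
\ee
For small isotropic domains $\gamma=\frac23\mu^2B_{\rm rms}^2L_0$, which is half of the damping parameter $\Gamma_\perp$ of Ref.~\cite{sb}. The standard averaged equation for white noise~\cite{noise} again preserves the block-diagonal form, and gives
\be
\bar\rho\,'=-i[\bar h,\bar\rho]+\gamma\Big(K^\dagger\rho K-\tfrac12\{K^\dagger K,\bar\rho\}\Big),\qquad K=\hat\mu/\mu ,
\label{lind}
\ee
where the prime is $d/dr$. Antisymmetry implies $K^\dagger K=1-nn^\dagger$ for a unit vector $n$. This is the antineutrino state that does not feel the field.

Write $x=x_1$, $z=X-x$ and $y=1-X=\tr\rho$. Let $v$ be a leading unit eigenvector of $\bar\rho$ and put $w=|Kv|^2=1-|n^\dagger v|^2$. The function $x(r)$ is absolutely continuous. Almost everywhere $x'=v^\dagger\bar\rho\,'v$, since $x-v^\dagger\bar\rho v$ with $v$ held fixed has a minimum at the point in question. The commutator contributes neither to $x'$ nor to $X'$. We have $v^\dagger K^\dagger\rho Kv\le wy$ and $\tr(K^\dagger\rho K)\le y$. Also $n^\dagger\bar\rho\,n\le x$, and $n^\dagger\bar\rho\,n\le(1-w)x+wz$. Hence
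\begin{align}
x'&\le\gamma\,w\,(y-x),\label{i1}\\
X'&\le\gamma\,(1-2X+x),\label{i2}\\
X'&\le\gamma\,[\,w\,(y-x)+(1-w)(y-z)\,].\label{i3}
\end{align}
Since $y\le1-x$, eq.~(\ref{i1}) gives $x\le\frac12(1-e^{-2\tau})<\frac12$. Then eq.~(\ref{i2}) gives $X\le\frac34(1-e^{-2\tau})$, so that $y>\frac14$.

To sharpen this, we introduce
\be
a=1-2x,\qquad b=\frac{y-z}{y+z},\qquad\text{so that}\qquad y=\frac{(1+a)(1+b)}4 .
\ee
Both are at most 1, and $a>0$. The condition $b\ge a$ is the same as $y\ge(1-x)^2$. Define the positive function
\be
W(x,X)=\begin{cases}ab,& b\ge a,\\[2pt] (2\sqrt y-1)^2,& b\le a .\end{cases}
\ee
We shall show that $-(\ln W)'\le2\gamma$. In the region $b\ge a$, differentiation gives
\be
g_1=-\frac{\partial\ln W}{\partial x}=\frac{2(b-a)}{ab(1+a)}\ge0,\qquad
g_2=-\frac{\partial\ln W}{\partial X}=\frac{4}{b(1+a)}=\frac{2}{y-z}>0 .
\ee
On the line $b=a$ the two expressions for $W$ agree, and so do their gradients. Thus $W$ is continuously differentiable and the chain rule applies throughout. For $b\ge a$, eqs.~(\ref{i1}) and (\ref{i3}) yield
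\be
-(\ln W)'\le\gamma\,[\,w\,(g_1+g_2)(y-x)+2(1-w)\,].
\ee
Substituting $y-x=(3a+b+ab-1)/4$, we find
\be
2-(g_1+g_2)(y-x)=\frac{(1-b)(a+b+ab-3a^2)}{2ab(1+a)} .
\ee
This is non-negative for $0<a\le b\le1$, which settles the first region. For $b\le a$ we have $x\le1-\sqrt y$, and eq.~(\ref{i2}) gives $X'\le\gamma\sqrt y\,(2\sqrt y-1)$. Then
\be
-(\ln W)'=\frac{2X'}{\sqrt y\,(2\sqrt y-1)}\le2\gamma .
\ee
Since $W=1$ at production, it follows that $W\ge e^{-2\tau}$.

In the first region put $(a_*,b_*)=(a,b)$, and in the second put $a_*=b_*=2\sqrt y-1$. In both cases we have found numbers $0<a_*\le b_*\le1$ such that
\be
x_1\le\frac{1-a_*}2,\qquad X=1-\frac{(1+a_*)(1+b_*)}4,\qquad a_*b_*\ge e^{-2\tau}.
\label{region}
\ee
Using $(1+a_*)(1+b_*)\ge(1+\sqrt{a_*b_*})^2$, we arrive at our main result,
\be
X\le1-\frac14\left(1+e^{-\tau}\right)^2=\frac12\left(1-e^{-2\tau}\right)+\frac14\left(1-e^{-\tau}\right)^2 .
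\label{main}
\ee
The first term in the last expression is the two-state result. The second is the most that the remaining states can add.

To see that this is sharp, replace the two domains of the earlier construction by noisy layers with $h=0$ and depths $\tau_1\ge\tau_2$, where $\tau_1+\tau_2=\tau$. In each layer the difference of the $\nu_e$ and $\bar\nu_\tau$ populations decays at the rate $2\gamma$. With $a_*=e^{-2\tau_1}$ and $b_*=e^{-2\tau_2}$, the final eigenvalues of $\bar\rho$ are $(1-a_*)/2$, $(1+a_*)(1-b_*)/4$ and $0$. Equality holds throughout eq.~(\ref{region}), and for $\tau_1=\tau_2$ it holds in eq.~(\ref{main}).

These bounds are stable against a weak regular field $\cB_0(r)$. Put $\Theta=\mu\int|\cB_0|\,dr$ and expand $R$ in a Dyson series in $\cB_0$. Each insertion is a commutator. It exchanges the diagonal and off-diagonal blocks, and multiplies the trace norm by at most $2\mu|\cB_0|$. The noisy evolution between insertions does not mix these blocks and does not increase the trace norm. Only even orders reach the diagonal blocks, and the corrections add up to a traceless Hermitian matrix of trace norm at most $\cosh2\Theta-1$. So each probability considered here changes by at most $\sinh^2\Theta$.

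Let us next consider what reaches the Earth. Far from the source the mass term dominates $h$ and the oscillation phases average out. The probability of detecting $\bar\nu_\beta$ is $\cP_\oplus=\sum_i|U_{\beta i}|^2\bar\rho_{ii}$, with $\bar\rho$ in the mass basis. If $c_1\ge c_2$ are the two largest of the three numbers $|U_{\beta i}|^2$, then
\be
\cP_\oplus\le(c_1-c_2)\,x_1+c_2X .
\label{earth0}
\ee
For finite domains, eqs.~(\ref{ky}) and (\ref{maj}) give $\cP_\oplus\le(1-\epsilon)(c_1+\epsilon c_2)$. For $\epsilon=1/2$ this reads
\be
\cP_\oplus\le\frac{c_1}2+\frac{c_2}4 .
\label{earth1}
\ee
For the delta-correlated field, eq.~(\ref{region}) gives
\be
4\cP_\oplus\le2c_1+c_2-(2c_1-c_2)a_*-c_2b_*-c_2a_*b_* .
\ee
The right side decreases with $a_*$ and $b_*$, so its maximum lies on $a_*b_*=e^{-2\tau}$. It is reached at $b_*=\min(1,\kappa e^{-\tau})$, where $\kappa=\sqrt{(2c_1-c_2)/c_2}\ge1$. Therefore
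\be
\cP_\oplus\le\begin{cases}\dfrac{c_1}2\left(1-e^{-2\tau}\right),& e^{\tau}\le\kappa,\\[8pt]
\dfrac{c_1}2+\dfrac{c_2}4\left(1-2\kappa e^{-\tau}-e^{-2\tau}\right),& e^{\tau}\ge\kappa .\end{cases}
\label{earth2}
\ee
All these bounds are sharp. It is enough to add to the constructions above a last gap that turns the two populated antineutrino states into the mass states with weights $c_1$ and $c_2$.

For illustration we take the angles used earlier, together with $\sin^2\theta_{12}=0.307$ and $\cos\delta_{CP}=0$. Then $|U_{ei}|^2=(0.678,0.300,0.022)$ and $|U_{\tau i}|^2=(0.161,0.350,0.489)$, and eq.~(\ref{earth1}) gives
\be
\cP_\oplus(\nu_e\to\bar\nu_\tau)\lesssim0.33,\qquad \cP_\oplus(\nu_\alpha\to\bar\nu_e)\lesssim0.41 .
\ee
If one assumes only that the flux is an incoherent mixture of mass states, as in Ref.~\cite{bbw}, the corresponding limits are $c_1=0.49$ and $0.68$.

Eq.~(\ref{main}) also gives a physical condition on the magnetic moment. If a source that produces only neutrinos emits an average antineutrino fraction $X$ through this mechanism, then
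\be
\tau\ge-\ln\left(2\sqrt{1-X}-1\right),
\ee
whatever the VEP couplings. For $B_{\rm rms}=10^4$ G and $L_0=10^{14}\,{\rm eV}^{-1}$, along a path of $10^{20}\,{\rm eV}^{-1}$, we have $\tau\simeq22\,(\mu/10^{-12}\mu_B)^2$. A fraction $X=1/2$ then requires $\mu\gtrsim2\times10^{-13}\mu_B$, and no value of $\mu$ gives $X>3/4$.

Finally we consider a regular field of any strength, which is the other situation studied in Ref.~\cite{sb}. There is now no ceiling at finite distance, since a resonant regular field can convert completely. But the limit after many domains can be found exactly. Let $N=3$ and $\hat\mu\ne0$. Let the domains be uniform, of a common and arbitrary length $L_0$, with the same $h$ and with $\bar h=h^*$. We assume that $h$ has distinct eigenvalues. The fields are independent and identically distributed, with any mean. We require only that the support of the distribution contain a disc in the complex $\cB$ plane.

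The map $\Phi(Y)=\av{SYS^\dagger}$ is an average of isometries of the Hilbert--Schmidt norm. Its powers are governed by its eigenvalues of modulus one, as for any random unitary map~\cite{nov}. Suppose that $\Phi(Y)=\omega Y$ with $|\omega|=1$ and $Y\neq0$. Strict convexity of the norm requires $S(\cB)YS(\cB)^\dagger=\omega Y$ on the support. By real analyticity this holds for all $\cB$.

Put $\cB=te^{i\varphi}$ with $\varphi$ fixed. By eq.~(\ref{kram}), $H$ commutes with an antiunitary operator of square $-1$, so its eigenvalues are doubly degenerate. For large $t$ there are thus exactly three of them, $\lambda_j=j\mu t+O(1)$ with $j=0,\pm1$, and they are analytic in $t$. Their differences are not constant. So for all but countably many large $t$, none of the numbers $e^{-i(\lambda_j-\lambda_l)L_0}$ with $j\ne l$ equals $\omega$. For such $t$ the matrix $Y$ has no elements between different eigenspaces of $H$. Hence $[Y,H]=0$ and $\omega=1$.

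Varying $t$ and $\varphi$, we see that $Y$ commutes separately with ${\rm diag}(h,h^*)$, with $\hat\mu\otimes\sigma_+$ and with $\hat\mu^\dagger\otimes\sigma_-$. Here $\sigma_\pm$ act on the neutrino--antineutrino index. Conversely, every such $Y$ is fixed by $\Phi$. Since $\Phi$ is a contraction with no other eigenvalue on the unit circle, its powers converge exponentially to the orthogonal projection on these matrices.

Now use the eigenstates $\nu_i$ of $h$ and $\bar\nu_i$ of $h^*$. In this basis the moments $\mu_{ij}$ are still antisymmetric. The first commutation relation makes $Y$ a direct sum of $2\times2$ blocks $Y_i$, acting on $(\nu_i,\bar\nu_i)$. The other two give $Y_i\sigma_\pm=\sigma_\pm Y_j$ whenever $\mu_{ij}\ne0$. This forces $Y_i={\rm diag}(\xi,\eta)$ and $Y_j={\rm diag}(\eta,\xi)$. So let us join $\nu_i$ to $\bar\nu_j$ whenever $\mu_{ij}\ne0$. In the limit, the initial population of each connected group of states is spread evenly over that group. With $e_i=|\langle\nu_i|\nu_e\rangle|^2$ and $t_i=|\langle\bar\nu_i|\bar\nu_\tau\rangle|^2$, an initial $\nu_e$ gives
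\be
\begin{array}{l|c|c}
\text{nonzero moments}&\cP(\nu_e\to\bar\nu_\tau)&X\\ \hline
\text{all three}&1/6&1/2\\
\mu_{ij}\text{ and }\mu_{ik}\text{ only}&\ [e_i(1-t_i)+(1-e_i)t_i]/3\ &\ (1+e_i)/3\\
\mu_{ij}\text{ only}&(e_it_j+e_jt_i)/2&\ (e_i+e_j)/2
\end{array}
\label{table}
\ee

The limit does not depend on the regular field, on the size of the fluctuations or on $L_0$. The value $0.5$ of Ref.~\cite{sb} occurs only in the last line, and only if $\nu_e$ and $\nu_\tau$ are themselves eigenstates of $h$. When the mass term dominates $h$, the mixing parameters above give values between $0.08$ and $0.21$, which are unchanged on the way to the Earth. The helicity equipartition conjectured in Ref.~\cite{dom} holds for every initial state if and only if all three $\mu_{ij}$ are nonzero. The equal sharing among three states found in Ref.~\cite{guz} is of the kind shown in the second line.

\section{Conclusions}

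We have found how much spin-flavour conversion a random magnetic field can produce in an AGN, with arbitrary mixing and arbitrary VEP. For a zero-mean field whose domains each convert at most half on average, no single channel exceeds $1/2$. The total conversion of three Majorana flavours, however, can reach $3/4$ and cannot exceed it, and the measured mixing angles allow about $0.73$. At the Earth the $\nu_e\to\bar\nu_\tau$ probability is at most $c_1/2+c_2/4\simeq0.33$. Eq.~(\ref{maj}) gives the sharp ceiling for uniform domains of any strength and any number of flavours. For a delta-correlated field, eqs.~(\ref{main}) and (\ref{earth2}) give the sharp bounds at every optical depth. In a long homogeneous region, with or without a regular field, the $\nu_e\to\bar\nu_\tau$ probability tends to $1/6$ when all three moments are nonzero, and otherwise to the values in eq.~(\ref{table}).

These statements concern averages over the field, and they assume independent domains or delta correlation. A single frozen configuration can exceed the ceilings, and a particular VEP profile need not attain them. Within these assumptions the ceilings need no knowledge of the gravitational couplings. An average conversion above them would therefore point to a strong regular field, to long-range correlations or individually strong domains, or to physics beyond three Majorana neutrinos with magnetic moments.

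\end{document}
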